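\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand\F{{\mathbb F}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\OO{{\mathcal O}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\gP{{\mathfrak P}}
\newcommand\gd{{\mathfrak d}}
\newcommand\gm{{\mathfrak m}}
\newcommand\N{{\mathrm N}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{On the $\mu$-invariant of elliptic curves with irreducible $p$-torsion}
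\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\scshape Abstract}
\end{center}
\noindent
Fix an odd prime $p$, a number field $F$ and an elliptic curve $E/F$ with good ordinary reduction above $p$.
Let $X(E/F)$ be the dual of the Selmer group of $E$ over the cyclotomic $\Z_p$-extension of $F$.
For $F=\Q$, Greenberg conjectures that its $\mu$-invariant vanishes whenever $E[p]$ is irreducible.
We show that this statement does not extend to number fields, even if the Galois group acts on $E[p]$ through the whole of $\GL_2(\F_p)$.
For $p=3$ and every CM field $F$ not containing $\sqrt{-3}$, we construct infinitely many such curves for which $X(E/F)$ is a torsion Iwasawa module with $\mu\geq[F:\Q]/2$.
For every $p\geq5$ we construct such curves, over suitable fields, for which $X(E/F)$ is not finitely generated over $\Z_p$.

\section{Introduction}\label{sec:intro}

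Fix a prime $p\geq3$ and a number field $F$.
Let $F_\infty$ be the cyclotomic $\Z_p$-extension of $F$, let $F_n$ be its layer of degree $p^n$ and set $\Gamma=\Gal(F_\infty/F)$.
We identify $\Lambda=\Z_p[[\Gamma]]$ with $\Z_p[[T]]$ in the usual way.

Let $E/F$ be an elliptic curve with good ordinary reduction at all the primes above $p$.
The Pontryagin dual $X(E/F)$ of $\Sel_{p^\infty}(E/F_\infty)$ is a finitely generated $\Lambda$-module, which Mazur (see~\cite{Maz}) conjectures to be torsion.
We denote its $\mu$-invariant by $\mu(E/F)$ and we set
\[
r(E/F)=\operatorname{rank}_{\F_p[[T]]}X(E/F)/pX(E/F).
\]
Thus $X(E/F)$ is finitely generated over $\Z_p$ if and only if $r(E/F)=0$.
If $X(E/F)$ is torsion, the structure theorem gives $\mu(E/F)\geq r(E/F)$.

Mazur's examples of positive $\mu$-invariants come from rational isogenies of degree $p$.
Greenberg (see~\cite[Conjecture 1.11]{Gre}) conjectures that over $\Q$ every isogeny class contains a curve with $\mu=0$, and in particular that $\mu(E/\Q)=0$ if $E[p]$ is irreducible.
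For a given $E/\Q$, Geng and Zhai (see~\cite{GZ}) prove this for all but finitely many $p$.
Over general number fields, Drinen (see~\cite{Dr1,Dr2}) bounds $\mu$ from below by means of finite Galois stable subgroups of $E[p^\infty]$ and shows that the assertion about isogeny classes can fail.
Such bounds give nothing when $E[p]$ is irreducible.
To our knowledge it has remained open whether, for $p$ odd, irreducibility forces $\mu=0$ over every number field.
The answer is negative:

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Let $p=3$ and let $F$ be a CM field which does not contain $\sqrt{-3}$.
There exist elliptic curves $E/F$, with infinitely many distinct $j$-invariants and with good ordinary reduction above $3$, such that $\Gal(F(E[3])/F)=\GL_2(\F_3)$, the module $X(E/F)$ is $\Lambda$-torsion and
\[
\mu(E/F)\geq r(E/F)\geq[F:\Q]/2.
\]
The image of their $3$-adic representation contains $\SL_2(\Z_3)$, and it equals $\GL_2(\Z_3)$ if $F$ is imaginary quadratic.
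\item Let $p\geq5$ and $m\geq1$.
There exist a number field $F$ and an elliptic curve $E/F$, with good ordinary reduction above $p$, such that $\Gal(F(E[p])/F)=\GL_2(\F_p)$ and $r(E/F)\geq m$.
\end{enumerate}
\end{theorem}

The hypothesis $\sqrt{-3}\notin F$ cannot be removed from the first part, since otherwise the Weil pairing forces the Galois group into $\SL_2(\F_3)$.
In the second part we do not prove that $X(E/F)$ is torsion.
So for $p\geq5$ the unconditional conclusion is that $X(E/F)$ is not finitely generated over $\Z_p$, and $\mu(E/F)\geq m$ follows if Mazur's conjecture holds for $E$.

In our examples $E[p]$ is the restriction to $F$ of an \emph{even} representation $V$ of the Galois group of a totally real subfield.
This forces $F$ to be totally imaginary, and Greenberg's conjecture over $\Q$ is not affected.
The lower bound for $r(E/F)$ comes from the Euler characteristic of $V$ over the subfield.
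It is modelled on Greenberg's argument for an odd ramified subgroup of $E[p]$ (see~\cite[Section 5]{Gre}).
Even representations also appear as a source of exceptional ordinary deformations over imaginary quadratic fields in the work of Calegari and Mazur (see~\cite{CM}).

Most of the work consists in showing that $X(E/F)$ is torsion when $p=3$.
For this we need auxiliary primes which split completely in $F_n$ and are not too large.
They are provided by the following theorem of Weiss.

\begin{proposition}\label{pro:weiss}{\rm(\cite{Wei}, \cite[Theorem 1.1]{TZ})}
Let $K/F$ be a finite Galois extension, let $g$ be an element of an abelian subgroup of $\Gal(K/F)$ and let $k$ be the fixed field of this subgroup.
Let $Q$ be the largest norm of the conductor of a character of $\Gal(K/k)$.
Then there is a prime $v$ of $F$, unramified in $K$, whose Frobenius class contains $g$ and whose norm is at most $c_1Q^{c_2}$.
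Here $c_1$ depends only on $k$ and $c_2$ is an absolute constant.
\end{proposition}

The proof of Theorem~\ref{thm:main} is organised as follows.
In section~\ref{sec:prel} we collect some facts about Selmer groups and we prove the lower bound (Lemma~\ref{lem:lower}).

Section~\ref{sec:three} deals with $p=3$.
We construct one curve with the required $3$-torsion and we move it in its Hesse pencil.
Imposing split multiplicative reduction at a few primes which split completely in $F_n$ removes nearly all the $3$-Selmer group over $F_n$ (Lemma~\ref{lem:upper}).
This way of lowering a Selmer group by transverse local conditions is taken from Mazur and Rubin and from Bertolini and Darmon (see~\cite{MR,BD}).
A sieve then gives a member of the pencil whose other bad primes split much less in $F_n$ (Lemma~\ref{lem:sieve}), so that they cannot undo the effect of the chosen ones.

In section~\ref{sec:five} we deal with $p\geq5$, where the curve is supplied by a theorem of Moret-Bailly.

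We end with a consequence of the first part of the theorem.
Since $X(E/F)$ is torsion, the rank of $E(F_n)$ is bounded.
Hence, by Lemma~\ref{lem:control} below, the $3$-torsion of the Tate--Shafarevich group of $E/F_n$ has dimension $r(E/F)3^n+O(1)$.
Over $\Q$, M\"uller and Ray (see~\cite{MuR}) support Greenberg's conjecture with a model in which two random Iwasawa modules have finite intersection with probability one.
Over CM fields, a large Galois image is therefore not enough to guarantee this generic behaviour.

\section{Preliminaries}\label{sec:prel}

We denote by $G_k$ the absolute Galois group of a field $k$, by $\omega$ the cyclotomic character modulo $p$ and by $\N$ the absolute norm of ideals.
Dimensions are taken over $\F_p$, and $\Sel_p(E/k)\subseteq H^1(k,E[p])$ is the usual $p$-Selmer group.
We shall often use that $F_\infty$ has only finitely many primes above each finite prime of $F$.

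\begin{lemma}\label{lem:control}
Let $E/F$ have good ordinary reduction above $p$ and suppose that $E(F)[p]=0$.
Set $\cS=\Sel_{p^\infty}(E/F_\infty)[p]$. Then:
\begin{enumerate}
\item Restriction identifies $\Sel_p(E/F_n)$ with a subspace of $\cS[T^{p^n}]$ whose codimension is bounded independently of $n$.
In particular
\[
\dim\Sel_p(E/F_n)=r(E/F)p^n+O(1).
\]
\item If $\dim\Sel_p(E/F_n)<p^n$ for one value of $n$, then $X(E/F)$ is $\Lambda$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma$ is a pro-$p$ group, we have $E(F_\infty)[p]=0$.
Hence $\Sel_p(E/F_n)=\Sel_{p^\infty}(E/F_n)[p]$ and the map
\[
\Sel_{p^\infty}(E/F_n)\longrightarrow\Sel_{p^\infty}(E/F_\infty)^{\Gal(F_\infty/F_n)}
\]
is injective.
Its cokernel is finite and of bounded order, by Mazur's control theorem (see~\cite[Theorem 1.2]{Gre}).

1. Take the $p$-torsion of both sides, and recall that $\cS$ is dual to $X(E/F)/pX(E/F)$.

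2. If $X(E/F)$ is not torsion, the group on the right has $\Z_p$-corank at least $p^n$.
The same is then true of the group on the left.
\end{proof}

\begin{lemma}\label{lem:local}
Let $k$ be a finite extension of $\Q_\ell$, let $E/k$ be an elliptic curve and let $\cK$ be the image of $E(k)/pE(k)$ in $H^1(k,E[p])$.
\begin{enumerate}
\item If $\ell\neq p$, then $\dim\cK=\dim E(k)[p]\leq2$ and $\dim H^1(k,E[p])=2\dim\cK$.
If moreover $E$ has good reduction, $\cK$ is the subspace of unramified classes.
\item Suppose that $\ell=p$ and that $E$ has good ordinary reduction.
Let $C\subseteq E[p]$ be the kernel of reduction and let $\cG$ be the image of $H^1(k,C)$ in $H^1(k,E[p])$.
Then $\cK\cap\cG$ has codimension at most $1$ both in $\cK$ and in $\cG$.
\item Suppose that $\ell\neq p$, that $\mu_p\not\subseteq k$, that $E[p]$ is unramified and that $E$ has split multiplicative reduction.
Then $\cK$ contains no non-zero unramified class.
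\end{enumerate}
\end{lemma}

\begin{proof}
1. These are standard consequences of local duality and of the local Euler characteristic formula.

2. Let $\widehat E$ be the formal group.
The Kummer map embeds $\widehat E(k)/p\widehat E(k)$, which has dimension $[k:\Q_p]+\dim H^0(k,C)$, in $H^1(k,C)$.
By the Euler characteristic formula its image has codimension $\dim H^2(k,C)\leq1$.
So the image of $\widehat E(k)$ in $H^1(k,E[p])$ lies in $\cK\cap\cG$ and has codimension at most $1$ in $\cG$.
It also has codimension at most $1$ in $\cK$, because the $p$-primary part of $E(k)/\widehat E(k)$ is cyclic.

3. By Tate's uniformisation, $\cK$ is the image of $H^1(k,\mu_p)=k^\ast/k^{\ast p}$.
This group is generated by a uniformiser, whose class restricts to a non-zero homomorphism from the inertia group to $\mu_p\subseteq E[p]$.
\end{proof}

Let $F^+$ be a totally real field.
By an \emph{even datum} over $F^+$ we mean a two-dimensional $\F_p$-representation $V$ of $G_{F^+}$ on which every complex conjugation acts as $-1$, together with a $G_{F^+_u}$-stable line $V_u$ for each prime $u$ of $F^+$ above $p$.
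We regard $V$ as a finite group scheme over $F^+$ and $V_u$ as a subgroup scheme over $F^+_u$.
Let $F/F^+$ be a finite extension.
We say that $E/F$ \emph{realises} the datum if $E$ has good ordinary reduction above $p$ and there is an isomorphism $E[p]\simeq V$ over $F$ which, at every prime $v\mid u\mid p$ of $F$, sends the kernel of reduction to $V_u$.

\begin{lemma}\label{lem:lower}
If $E/F$ realises an even datum over $F^+$ and $E(F)[p]=0$, then $r(E/F)\geq[F^+:\Q]$.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of places of $F^+$ containing those above $p$ and $\infty$, those where $V$ is ramified and those below the bad primes of $E$.
Set $k=F^+_n$, so that $k\subseteq F_n$ and $[F_n:k]=[F:F^+]$.
No complex conjugation fixes a non-zero vector of $V$.
Hence, by the global Euler characteristic formula, the classes of $H^1(k,V)$ unramified outside $S$ form a space of dimension at least $2[k:\Q]$.

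In this space consider the classes which vanish at the primes above $S$ not dividing $p$, and which map to zero in $H^1(k_w,V/V_u)$ for all $w\mid u\mid p$.
We have
\[
\dim H^1(k_w,V/V_u)\leq[k_w:\Q_p]+2,
\]
and the number of finite primes of $k$ above $S$ is bounded.
So these classes form a space of dimension at least $[k:\Q]-O(1)$.

Now restrict them to $F_n$.
The kernel of restriction is a quotient of $H^0(k,(\Ind_{F_n}^kV)/V)$, so it has dimension at most $2[F:F^+]$.
The restricted classes satisfy the Selmer conditions away from $p$, and they lie in $\cG$ at each prime above $p$.
By Lemma~\ref{lem:local}(2.) we get
\[
\dim\Sel_p(E/F_n)\geq[F^+:\Q]\,p^n-O(1),
\]
and we conclude by Lemma~\ref{lem:control}(1.).
\end{proof}

To realise a datum we use twisted modular curves (compare~\cite{RS}).

\begin{lemma}\label{lem:curve}
Consider an even datum over $F^+$ and a finite extension $K/F^+$.
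Suppose that $\det V=\omega$ on $G_K$ and that $V=\Z/p\Z\oplus V_u$ over $K_v$ for all the primes $v\mid u\mid p$ of $K$.
Then there are a smooth geometrically connected curve $Y/K$ and non-empty open sets $\Omega_v\subseteq Y(K_v)$, for $v\mid p$, such that:
\begin{enumerate}
\item If the primes above $p$ split completely in a finite extension $F/K$, then each point of $Y(F)$ which lies in $\Omega_v$ at all the primes of $F$ above $v$, for all $v\mid p$, gives a curve $E/F$ realising the datum.
\item If $p=3$, then $Y$ is an open subset of $\mathbb P^1_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Fix an isomorphism $\bigwedge^2V\simeq\mu_p$ over $K$.
Let $Y$ be the twist of $Y(p)$ which classifies elliptic curves $E$ with an isomorphism $E[p]\simeq V$ respecting the pairings.
Let $\Omega_v$ be the set of points at which $E$ has good ordinary reduction and the kernel of reduction goes to $V_u$.
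This set is open, since locally the coefficients of a Weierstrass equation and the coordinates of the $p$-torsion points vary continuously.

By Deuring's theorem there is an elliptic curve over $\F_p$ with exactly $p$ points.
Its canonical lift has $p$-torsion $\Z/p\Z\oplus\mu_p$, where $\mu_p$ is the kernel of reduction.
We identify the two summands with those of $V$ and we rescale one of them to match the pairings.
This gives a point of $\Omega_v$.

2. The smooth completion of $Y$ has genus $0$.
Geometrically, the universal elliptic surface over it has four singular fibres, all of type $I_3$.
So its Hodge bundle is a line bundle of degree $1$ defined over $K$, and the completion is $\mathbb P^1_K$.
\end{proof}

\section{The case $p=3$}\label{sec:three}

Throughout this section $p=3$ and $F$ is a CM field of degree $d$ which does not contain $\sqrt{-3}$.
We denote by $\OO$ its ring of integers, by $F^+$ its maximal real subfield and by $\varepsilon$ the character of $F/F^+$.
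The character $\delta=\omega\varepsilon$ of $G_{F^+}$ is non-trivial and totally even.

\begin{lemma}\label{lem:rho}
There is a surjective homomorphism $\rho\colon G_{F^+}\to\GL_2(\F_3)$ with determinant $\delta$, which sends every complex conjugation to $-1$ and is isomorphic to $1\oplus\delta$ at every prime above $3$.
\end{lemma}

\begin{proof}
Let $\delta$ correspond to $F^+(\sqrt\Delta)$, where $\Delta$ is a totally positive integer of $F^+$.
For an integer $w\neq0$ of $F^+$ set $c=1+3\Delta w^2$.
The polynomial $x^3-3cx-2c$ has discriminant $(18cw)^2\Delta$.
Take a prime not dividing $6\Delta$ at which $-3\Delta$ is a square.
Choose $w$ such that $c$ has valuation $1$ at this prime, and such that $w$ is close to $0$ above $3$.
Then the polynomial is irreducible by Eisenstein's criterion.
It has a root in each completion above $3$, since it is close to $(x-2)(x+1)^2$.
Let $k/F^+$ be the cubic extension which it defines.
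We obtain a surjection $\sigma\colon G_{F^+}\to S_3$ of sign $\delta$, trivial at the real places, and whose decomposition groups above $3$ have order at most $2$.

Identify $S_3$ with the subgroup $\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$ of $\GL_2(\F_3)$.
Then $\det\sigma=\delta$, and $\sigma\simeq1\oplus\delta$ above $3$.
We have $\PGL_2(\F_3)=J\rtimes S_3$, where $J$ is the Klein group, and Kummer theory gives
\[
H^1(F^+,J)=\ker\big(\N_{k/F^+}\colon k^\ast/k^{\ast2}\to(F^+)^\ast/(F^+)^{\ast2}\big).
\]
Let $\Sigma$ consist of the places of $F^+$ above $2$, $3$, $\infty$ and of those ramified in $k$.
Choose a prime element $\pi$ of $k$ of degree one, above a prime $\mathfrak l\notin\Sigma$, which is a square at all the places above $\Sigma$.
The element $\pi\N_{k/F^+}(\pi)$ defines a class in $H^1(F^+,J)$ which is trivial at $\Sigma$ and unramified outside $\mathfrak l$.
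This class is not zero, because the element has valuation $1$ at any other prime of $k$ above $\mathfrak l$.

Multiplying $\sigma$ by a cocycle of this class we get a homomorphism $\tau\colon G_{F^+}\to\PGL_2(\F_3)$.
It is surjective, since $J$ is an irreducible $S_3$-module and all its complements are conjugate.
The obstruction to lifting $\tau$ to $\GL_2(\F_3)$ lies in the Brauer group of $F^+$.
It vanishes at $\Sigma$, where $\tau$ is conjugate to $\sigma$, and at the places where $\tau$ is unramified.
By reciprocity it also vanishes at $\mathfrak l$, so a lift $\rho$ exists.

At each place of $\Sigma$, the lift is conjugate to a twist of $\sigma$ by a character of order at most $2$.
Twisting $\rho$ by a suitable global quadratic character we obtain the required behaviour above $3$ and $\infty$.
The determinant of $\rho$ is the sign of $\tau$, which is $\delta$.
Finally $\rho$ is surjective, because the only subgroup of index $2$ in $\GL_2(\F_3)$ is $\SL_2(\F_3)$.
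\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main} for $p=3$.}
Let $V$ be the space of $\rho$ and, for $u\mid3$, let $V_u$ be the second summand of $1\oplus\delta$.
This is an even datum.
On $G_F$ the determinant of $\rho$ is $\omega\neq1$, so $\rho(G_F)=\GL_2(\F_3)$.
By Lemma~\ref{lem:curve} and weak approximation, some curve $E_0/F$ realises the datum.
We identify $E_0[3]$ with $V$ and we set $r=r(E_0/F)$.
By Lemma~\ref{lem:lower} we have $r\geq1$.

We now vary $E_0$.
Let $\Phi$ be a homogeneous Weierstrass cubic for $E_0$ with good reduction above $3$, and let $\Psi$ be a non-zero multiple of its Hessian.
For $(a,b)\in F^2$, not both zero, consider the plane cubic
\[
E_{a,b}\colon\ a\Phi+b\Psi=0 .
\]
We use the following classical properties of this pencil (see~\cite{AD}).
Its base points are the nine points of $V$, and they are the flexes of every smooth member.
So, keeping the origin of $E_0$, we have $E_{a,b}[3]=V$.
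There are four singular members, one for each subgroup $C\subseteq V$ of order $3$.
The member attached to $C$ is the triangle whose sides pass through the three cosets of $C$, and we write $(\alpha_C:1)$ for its parameter.
The discriminant of $E_{a,b}$ is a constant multiple of $\prod_C(a-\alpha_Cb)^3$, and the invariant $c_4$ does not vanish on the triangles.

Fix one subgroup $C$ and set $\alpha=\alpha_C$, $L=F(\alpha)$.
Since $G_F$ permutes the four subgroups transitively, $[L:F]=4$.
Multiplying $\Psi$ by an integer multiplies $\alpha$ by the same integer.
So we may suppose that $\Psi$ has coefficients in $3\OO$ and that $\alpha\in3\OO_L$.

We call a pair $(a,b)\in\OO^2$ \emph{primitive} if $a\OO+b\OO=\OO$ and $a\equiv1\bmod3$.
For such a pair $E_{a,b}$ has the same reduction as $E_0$ above $3$, and the same $3$-torsion points in the plane.
Hence $E_{a,b}$ realises the datum, and Lemma~\ref{lem:lower} gives
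\begin{equation}\label{eq:lower}
r(E_{a,b}/F)\geq d/2 .
\end{equation}

Fix a finite set $S$ of primes of $F$ containing those above $6$, so large that the following holds outside $S$: the forms $\Phi$ and $\Psi$ are integral, the four triangles reduce to triangles, and the discriminant of $\Phi$, the differences of the four parameters and the values of $c_4$ on the triangles are units.
Let $(a,b)$ be primitive and let $v\notin S$.
Then $E_{a,b}$ has good reduction at $v$, unless some prime $\gP\mid v$ of $L$ divides $a-\alpha b$.
In that case
\begin{equation}\label{eq:j}
\N\gP=\N v,\qquad\ord_vj(E_{a,b})=-3\ord_\gP(a-\alpha b).
\end{equation}
From now on, implied constants may depend on $E_0$, $\Phi$, $\Psi$ and $S$, but not on $n$, $a$ or $b$.

Next we choose the auxiliary primes.
Set
\[
\cS=\Sel_{3^\infty}(E_0/F_\infty)[3]\subseteq H^1(F_\infty,V)
\]
and let $\cD$ be its maximal $T$-divisible submodule.
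It is cofree of corank $r$ over $\F_3[[T]]$ and has finite index in $\cS$.
Since $G_{F_\infty}$ fixes no non-zero vector of $V$, we can view $\cD_n=\cD[T^{3^n}]$ as a subspace of $H^1(F_n,V)$.
It has dimension $r3^n$, its classes are unramified outside $S$, and $\cD_n^\Gamma=\cD_0$.

The group $\GL_2(\F_3)$ has no quotient of order $3$, so
\[
\Gal(F_\infty(V)/F)=\GL_2(\F_3)\times\Gamma .
\]
Choose $g_0\in G_{F_\infty}$ acting as $-1$ on $C$ and trivially on $V/C$.
The central element $(-1,1)$ shows that $H^1(F_\infty(V)/F,V)=0$.
So a non-zero $z\in\cD_0$ restricts to a non-zero homomorphism $G_{F_\infty(V)}\to V$, which is onto because $V$ is irreducible.
For $h\in G_{F_\infty(V)}$ we have $z(hg_0)=z(h)+z(g_0)$.
Hence the linear forms $z\mapsto z(hg_0)\in V/C$ have no common zero on $\cD_0$ other than $0$.
We can therefore fix elements $g_1,\ldots,g_r$ of the form $hg_0$ such that
\begin{equation}\label{eq:basis}
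\cD_0\longrightarrow(V/C)^r,\qquad z\longmapsto(z(g_1),\ldots,z(g_r))
\end{equation}
is an isomorphism.

Let $K/F$ be the finite Galois extension cut out by $V$ and by the classes of $\cD_0$.
Let $k_i$ be the subfield of $K$ fixed by $g_i$.
The extension $KF_n/k_i$ is abelian, and the conductors of its characters divide $3^n$ times a fixed ideal.
By Proposition~\ref{pro:weiss} there is a constant $A$ such that, for all $n\geq1$, we can find primes $v_1,\ldots,v_r$ of $F$ with $\N v_i\leq3^{An}$, unramified in $KF_n$, such that $g_i$ is the Frobenius of a prime $\tilde v_i\mid v_i$ of $KF_n$.
They split completely in $F_n$, so
\begin{equation}\label{eq:size}
\N v_i\equiv\pm1\bmod3^{n+1},\qquad 3^n\leq\N v_i\leq3^{An}.
\end{equation}
We take $n$ large, so that $v_i\notin S$.
The space of unramified classes in $H^1(F_{v_i},V)$ is $V/(g_i-1)V=V/C$, and~(\ref{eq:basis}) is the localisation map.
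In particular the $v_i$ are distinct.

Let $\gP_i$ be the prime of $L$ below $\tilde v_i$.
It has degree one over $F$, since $g_i$ stabilises $C$.
Set $\gd=\gP_1\cdots\gP_r$.
For an integer $m$ prime to $3$ set
\[
s_n(m)=\gcd(m^2-1,3^n).
\]
A prime $v\nmid3$ of $F$ has at most $s_n(\N v)$ primes of $F_n$ above it.
For a primitive pair such that $\gd\mid a-\alpha b$, we define
\[
s_n(a,b)=\sum_{\gP\,\mid\,(a-\alpha b)\gd^{-1}}s_n(\N\gP),
\]
where $\gP$ runs over primes of $L$.
None of these divides $3$, because $a-\alpha b\equiv1\bmod3$.

\begin{lemma}\label{lem:upper}
If $(a,b)$ is primitive and $\gd\mid a-\alpha b$, then
\[
\dim\Sel_3(E_{a,b}/F_n)\leq2s_n(a,b)+O(1).
\]
\end{lemma}

\begin{proof}
Write $E=E_{a,b}$.
Let $\cR$ be the group defined like $\Sel_3(E_0/F_n)$, but with no condition at the $r3^n$ primes above $v_1,\ldots,v_r$.
Let $\cR_0\subseteq\cR$ be the subgroup of the classes which vanish at these primes.

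The localisation of $\cD_n$ at these primes is $\Gamma$-equivariant, and it is injective on $\cD_n^\Gamma$ by~(\ref{eq:basis}).
So it is injective.
By Lemma~\ref{lem:control}(1.), $\cR_0$ is contained in $\cS[T^{3^n}]$, in which $\cD_n$ has bounded codimension.
Hence $\dim\cR_0=O(1)$.

At each of the $r3^n$ primes the local $H^1$ has dimension $2$.
The Kummer conditions are self-dual, so Poitou--Tate duality (see~\cite[Theorem 2.3.4]{MR}) gives $\dim\cR-\dim\cR_0=r3^n$.
Comparing with Lemma~\ref{lem:control}(1.), we find that $\Sel_3(E_0/F_n)$ has bounded codimension in $\cR$.

The reduction of $E$ at $v_i$ is that of the triangle attached to $C$.
Frobenius preserves each side, since $g_i$ acts trivially on $V/C$.
It thus acts trivially on the dual graph, and $E$ has split multiplicative reduction at $v_i$ (see~\cite[Section 9.2, Example 8]{BLR}).
Moreover $\omega(g_i)=\det\rho(g_i)=-1$, so $\mu_3\not\subseteq F_{v_i}$.
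By Lemma~\ref{lem:local}(3.),
\[
\Sel_3(E/F_n)\cap\Sel_3(E_0/F_n)\subseteq\cR_0 .
\]
It follows that $\Sel_3(E/F_n)\cap\cR$ has bounded dimension.

The codimension of this last space in $\Sel_3(E/F_n)$ is at most
\[
\sum_{w\,\nmid\,v_1\cdots v_r}\dim\cK_w(E)/(\cK_w(E)\cap\cK_w(E_0)),
\]
where $\cK_w$ is the Kummer image at the prime $w$ of $F_n$.
Each term is at most $2$, by Lemma~\ref{lem:local}(1.) if $w\nmid3$, and by Lemma~\ref{lem:local}(2.) if $w\mid3$, since the two curves have the same space $\cG$.
Outside $S$ the term is zero if $E$ has good reduction at $w$.
There are $O(1)$ primes above $S$, and by~(\ref{eq:j}) the sum involves at most $s_n(a,b)$ other primes of bad reduction.
\end{proof}

It remains to make $s_n(a,b)$ small.
The number $a-\alpha b$ may have one prime factor which is too large to be handled by counting lattice points.
For this factor we pass to the complementary divisor, as in Daniel's work on binary quartic forms (see~\cite{Dan}).

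\begin{lemma}\label{lem:sieve}
For all large $n$ there is a primitive pair $(a,b)$ such that $\gd\mid a-\alpha b$ and $s_n(a,b)\leq2\cdot3^{n/2}$.
\end{lemma}

\begin{proof}
Set $D=\N\gd\leq3^{Arn}$ and $e=4d=[L:\Q]$.
Define $M$ and $H$ by
\[
\log M=3^{Bn},\qquad H^{2d}=M,
\]
where the constant $B$ is large in terms of $A$, $r$ and $d$.
Observe that $\log\log M\ll n$.
For $x=(a,b)\in\OO^2$ set $\xi(x)=a-\alpha b$, and let $\|x\|$ be the largest modulus of a conjugate of $a$ or $b$.
Let $\cA$ be the set of primitive pairs $x$ such that $\gd\mid\xi(x)$, $\|x\|\leq H$ and every conjugate of $a$ has modulus at least $H/2$.

\smallskip
1. \emph{Lattice points.}
Let $\cL\subseteq\OO^2$ be an $\OO$-submodule of finite index.
If $\cL$ contains two $F$-independent vectors of norm at most $H$, then it contains $2d$ vectors of norm $O(H)$ which are independent over $\Q$.
In this case
\begin{equation}\label{eq:lattice}
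\#\{y\in\cL:\|y\|\leq2H\}\ll M/[\OO^2:\cL].
\end{equation}
Otherwise $\#(\cA\cap\cL)=O(1)$, because two proportional elements of $\cA$ differ by a unit whose conjugates have modulus at most $2$.

For an ideal $\gm$ of $L$ set $\cL_\gm=\{y\in\OO^2:\xi(y)\in\gm\}$.
Suppose that $\cL_\gm$ contains a primitive pair $(a,b)$.
Then $b$ is invertible modulo $\gm$, so $\alpha$ is congruent to an element of $\OO$.
Hence $\OO^2/\cL_\gm$ is the image of $\OO[\alpha]$ in $\OO_L/\gm$, and $[\OO^2:\cL_\gm]\asymp\N\gm$.
Therefore, for all $\gm$,
\begin{equation}\label{eq:count}
\#(\cA\cap\cL_\gm)\ll1+M/\N\gm .
\end{equation}

We claim that
\begin{equation}\label{eq:many}
\#\cA\gg M/D .
\end{equation}
Detect the condition $a\OO+b\OO=\OO$ by M\"obius inversion over the ideals $\mathfrak e$ prime to $3$ which divide $a$ and $b$.
By~(\ref{eq:lattice}), those with $\N\mathfrak e>\log M$ contribute $O(M/\log M)=o(M/D)$.
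For the others we count points in cosets of lattices of index $(\log M)^{O(1)}$, with a total error $M(\log M)^{O(1)}/H$.
Completing the sum of the main terms costs another $O(M/\log M)$.
We are left with a positive constant times
\[
\frac MD\prod_{v\,\nmid\,3v_1\cdots v_r}\Big(1-\frac1{\N v^2}\Big)\prod_{i=1}^r\Big(1-\frac1{\N v_i}\Big),
\]
and~(\ref{eq:many}) follows.

\smallskip
2. \emph{Small primes.}
Call a prime $\gP\nmid3$ of $L$ small if $\N\gP\leq M\sqrt{\log M}$, and large otherwise.
Applying~(\ref{eq:count}) to $\gm=\gd\gP$, we see that the small primes contribute to $\sum_{x\in\cA}s_n(x)$ at most a constant times
\[
\sum_{\gP\text{ small}}s_n(\N\gP)+\frac MD\sum_{\gP\text{ small}}\frac{s_n(\N\gP)}{\N\gP}.
\]
The first sum is $O(3^nM/\sqrt{\log M})=O(M/D)$.
If $\gP$ lies above the rational prime $\ell$, then $s_n(\N\gP)\ll s_n(\ell)$.
So, by the Brun--Titchmarsh inequality, the second sum is
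\[
\ll\sum_{i=1}^n3^i\sum_{\substack{\ell\leq M^2\\ \ell\equiv\pm1\bmod3^i}}\frac1\ell\ll n\log\log M\ll n^2 .
\]
Hence, for all but $o(M/D)$ elements $x$ of $\cA$, the small primes contribute at most $3^{n/2}$ to $s_n(x)$.

\smallskip
3. \emph{The large prime.}
For $x\in\cA$ we have $|\N_{L/\Q}\xi(x)|\ll M^2$, so $\xi(x)$ has at most one large prime factor $\gP$.
Set $q=3^{\lfloor n/2\rfloor}$.
We say that $x$ is exceptional if $\gP$ exists and $\N\gP\equiv\pm1\bmod q$.
If $x$ is not exceptional, the large prime contributes less than $q$ to $s_n(x)$.
By~(\ref{eq:many}) and step~2, it suffices to show that only $o(M/D)$ elements are exceptional.

For $x$ exceptional write $\xi(x)\OO_L=\gm\gP$.
Then $\gd\mid\gm$, the ideal $\gm$ is prime to $3$, and
\[
W:=M/\N\gm\gg\sqrt{\log M}.
\]
Let $\cE_\gm$ be the set of the exceptional elements with a given $\gm$.
We shall prove that
\begin{equation}\label{eq:exc}
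\#\cE_\gm\ll1+n^eq^{-1/e}\,W/\log W .
\end{equation}
This is enough.
Indeed there are $O(M/(D\sqrt{\log M}))$ possible ideals $\gm$.
Summing over dyadic ranges of $W$ gives
\[
\sum_\gm W/\log W\ll(M/D)\log\log M\ll nM/D,
\]
and $n^{e+1}q^{-1/e}$ tends to $0$.

To prove~(\ref{eq:exc}) we may suppose that $\cE_\gm$ is not empty and that~(\ref{eq:lattice}) holds for $\cL_\gm$.
Let $u$ be a shortest non-zero vector of $\cL_\gm$.
Then $u\notin3\OO^2$, because $\gm$ is prime to $3$, and $\|u\|\ll HW^{-1/(2d)}$ by Minkowski's theorem.
Set $Z=\lfloor W^{1/e}\rfloor$.
For $n$ large we have $Z\|u\|\leq H$ and, by the choice of $B$, also $Z\geq q^2$.
There are exactly $Z\,\#\cE_\gm$ pairs $(y,t)$ with
\[
y\in\cL_\gm,\quad\|y\|\leq2H,\quad t\in\Z,\quad1\leq t\leq Z,\quad y+tu\in\cE_\gm,
\]
and there are $O(W)$ possible vectors $y$.
So~(\ref{eq:exc}) follows if we show that, for every $x\in\cE_\gm$,
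\begin{equation}\label{eq:row}
\#\{t\in\Z:|t|\leq Z,\ x+tu\in\cE_\gm\}\ll n^eq^{-1/e}\,Z/\log Z .
\end{equation}

Set $\theta=\xi(u)/\xi(x)\neq0$ and consider
\[
P(t)=\frac{\N_{L/\Q}(\xi(x)+t\xi(u))}{\N\gm}=P(0)\,\N_{L/\Q}(1+t\theta).
\]
This polynomial has degree $e$.
Its coefficients are integers, because $\xi(x)$ and $\xi(u)$ lie in $\gm$, and they have size $M^{O(1)}$.
If $t$ is counted in~(\ref{eq:row}), then $P(t)\equiv\pm1\bmod q$ and $|P(t)|$ is a power of a prime larger than $M^{1/e}\geq Z$.

We first use the congruence.
The numbers $P(0)$ and $\xi(x)$ are prime to $3$.
The map $\xi\colon\OO^2\otimes\Z_3\to\OO_L\otimes\Z_3$ is injective and $u\notin3\OO^2$.
So some conjugate of $\theta$ in $\overline\Q_3$ has valuation $O(1)$.
By the Newton polygon, some non-constant coefficient of $P$ has $3$-adic valuation $O(1)$.
Now suppose that $P$ takes the same value modulo $q$ at $e+1$ integers which are distinct modulo $3^i$.
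Lagrange interpolation shows that all the non-constant coefficients have valuation at least $\ord_3(q)-ei$.
Hence the solutions of $P(t)\equiv\pm1\bmod q$ lie in at most $2e$ classes modulo a divisor $q'$ of $q$ with $q'\gg q^{1/e}$.

Then we sieve each of these classes.
Let $P_0\in\Z[t]$ be the primitive minimal polynomial of $-1/\theta$.
It divides $P$.
The product $m_0$ of its leading coefficient and its discriminant is a non-zero integer of size $M^{O(1)}$.
Let $\nu(\ell)\leq e$ be the number of primes of degree one above $\ell$ in $\Q(\theta)$, which is one of the finitely many subfields of $L$.
If $\ell\nmid m_0$, then $P_0$ has $\nu(\ell)$ roots modulo $\ell$, and for $\ell\leq Z$ our integers $t$ avoid them.
Since $Z/q'\geq Z^{1/2}$, the upper bound sieve (see~\cite[Theorem 2.2]{HR}) shows that the number of these integers in a class modulo $q'$ is
\[
\ll\frac Z{q'}\prod_{\substack{2e<\ell\leq Z^{1/4}\\ \ell\,\nmid\,m_0}}\Big(1-\frac{\nu(\ell)}\ell\Big)\ll\frac{Z(\log\log M)^e}{q'\log Z}.
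\]
For the last inequality we used Mertens' theorem for $\Q(\theta)$ and the bound $\prod_{\ell\mid m_0}(1-1/\ell)^{-1}\ll\log\log M$.
This proves~(\ref{eq:row}).
\end{proof}

We can now conclude.
Take $n$ large, let $(a,b)$ be given by Lemma~\ref{lem:sieve} and set $E=E_{a,b}$.
By Lemma~\ref{lem:upper},
\[
\dim\Sel_3(E/F_n)\leq4\cdot3^{n/2}+O(1)<3^n .
\]
So $X(E/F)$ is $\Lambda$-torsion by Lemma~\ref{lem:control}(2.), and~(\ref{eq:lower}) gives $\mu(E/F)\geq r(E/F)\geq d/2$.

By~(\ref{eq:size}) we have $s_n(\N\gP_1)=3^n>s_n(a,b)$.
Hence $\gP_1$ divides $a-\alpha b$ exactly once, and $\ord_{v_1}j(E)=-3$ by~(\ref{eq:j}).
Since $\N v_1\geq3^n$, we obtain infinitely many $j$-invariants as $n$ grows.

Finally let $G\subseteq\GL_2(\Z_3)$ be the image of the $3$-adic representation of $E$.
It maps onto $\GL_2(\F_3)$.
By Tate's uniformisation at $v_1$, it contains $\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)$ in a suitable basis.
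The $G$-conjugates of this matrix generate the Frattini quotient $\mathfrak{sl}_2(\F_3)$ of the kernel of $\SL_2(\Z_3)\to\SL_2(\F_3)$, so $G$ contains this kernel.
The commutator subgroup of $G$ maps onto $\SL_2(\F_3)$, whence $G\supseteq\SL_2(\Z_3)$.
If $F$ is imaginary quadratic, then $F\cap\Q(\mu_{3^\infty})=\Q$, so $\det G=\Z_3^\ast$ and $G=\GL_2(\Z_3)$.
\hfill$\square$

\section{The case $p\geq5$}\label{sec:five}

For general $p$ the curve $Y$ of Lemma~\ref{lem:curve} need not have rational points.
We replace weak approximation by the following theorem of Moret-Bailly, at the cost of enlarging the field.

\begin{proposition}\label{pro:mb}{\rm(\cite{MB}, \cite[Proposition 2.1]{HST})}
Let $Y$ be a smooth geometrically connected variety over a number field $K$, and let $K'/K$ be a finite Galois extension.
For $v$ in a finite set $S$ of places of $K$, let $\Omega_v\subseteq Y(K_v)$ be open and non-empty.
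Then there are a finite extension $F/K$, linearly disjoint from $K'$ and totally split at $S$, and a point of $Y(F)$ which lies in $\Omega_v$ at all the places of $F$ above $v$, for all $v\in S$.
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{thm:main} for $p\geq5$.}
Embed $\GL_2(\F_p)$ in a symmetric group $S_h$ as a subgroup of index at least $m$.
By prescribing the factorisation of a polynomial of degree $h$ at $p$, at infinity and at some auxiliary primes, we find a totally real Galois extension $k/\Q$ with group $S_h$ in which $p$ splits completely.
Let $F^+$ be the subfield fixed by $\GL_2(\F_p)$, so that $[F^+:\Q]\geq m$.

Let $k'$ be an imaginary quadratic field in which $p$ splits.
Let $V$ be the standard representation of $\Gal(k/F^+)=\GL_2(\F_p)$, twisted by the character of $k'$.
Every complex conjugation acts on $V$ as $-1$, and the decomposition groups above $p$ act trivially.
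Any choice of lines $V_u$ therefore gives an even datum.

Set $K'=kk'(\mu_p)$.
Since $k$ is totally real and $kk'$ is unramified at $p$, we have
\[
\Gal(K'/F^+k')=\GL_2(\F_p)\times\F_p^\ast .
\]
Let $K$ be the subfield fixed by the elements $(g,\det g)$.
Then $G_K$ acts on $V$ through the whole of $\GL_2(\F_p)$, with determinant $\omega$, and the hypotheses of Lemma~\ref{lem:curve} are satisfied.
By Proposition~\ref{pro:mb} there are a finite extension $F/K$, linearly disjoint from $K'$, and a curve $E/F$ which realises the datum.
Linear disjointness gives $\Gal(F(E[p])/F)=\GL_2(\F_p)$, and Lemma~\ref{lem:lower} gives $r(E/F)\geq[F^+:\Q]\geq m$.
\hfill$\square$

\end{document}
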